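\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Triangulable $\CO_F$-analytic $(\varphi_q,\Gamma)$-modules of arbitrary rank}
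\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fourquaux and Xie determined which triangulable $\CO_F$-analytic
$(\varphi_q,\Gamma)$-modules of rank $2$ are of slope zero. We study the same
question in every rank. To an $n$-tuple $\delta$ of characters we attach
explicit inequalities and a finite set of rearrangements. With no hypothesis on
$\delta$, the inequalities hold if and only if a specified rearrangement is the
parameter of a module of slope zero. Unless $\delta$ is resonant, one can take
$\delta$ itself; an example of rank $3$ shows that in general one cannot. We
also give criteria for irreducibility, in which one exceptional family appears,
again in rank $3$. The criteria hold as well for the trianguline representations
of any $p$-adic field.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F$ be a finite extension of $\Q_p$, with uniformizer $\pi$ and residue
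field of cardinality $q$. Let $L$ be a finite extension of $F$, and $v$ its
valuation with $v(\pi)=1$. In the Lubin--Tate theory of Kisin and Ren \cite{KR},
Fourquaux and Xie \cite[Theorem 0.5]{FX} classified the triangulable
$\CO_F$-analytic $(\varphi_q,\Gamma)$-modules of rank $2$. They found which of
them are of slope zero, which give irreducible Galois representations, and which
have two triangulations. In the cyclotomic theory the corresponding results are
due to Colmez \cite{Co08} for $\Q_p$ and to Nakamura \cite{Na09} for any $F$.
We take up these three questions in arbitrary rank, in both theories at once.

\begin{itemize}
\item[(LT)] $\SR$ is the Lubin--Tate Robba ring $\SR_L$ of \cite{FX}. A
\emph{module} is an $\CO_F$-analytic $(\varphi_q,\Gamma)$-module over $\SR$, a
\emph{character} is a locally $F$-analytic character $F^\times\to L^\times$, and
$\Sigma$ consists of the inclusion $F\subset L$.
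\item[(cyc)] $L$ contains a normal closure of $F$, and $\SR$ is the cyclotomic
Robba ring of $F$ with coefficients in $L$. A \emph{module} is a
$(\varphi,\Gamma)$-module over $\SR$, a \emph{character} is a continuous
character $F^\times\to L^\times$, and $\Sigma$ is the set of all
$\Q_p$-embeddings $F\to L$.
\end{itemize}

Put $d=\#\Sigma$. For $k\in\Z^\Sigma$ put $x^k=\prod_\tau\tau^{k_\tau}$ and
$\langle k\rangle=\sum_\tau k_\tau$. Let $\mu_a$ be the unramified character
sending $\pi$ to $a$, and $\delta_\unr=\mu_{1/q}$. A character $\epsilon$ has a
weight $w(\epsilon)\in L^\Sigma$, with $w(x^k)=k$, and defines a module
$\SR(\epsilon)$ of rank $1$. We call $\epsilon$ \emph{dominant} if all
coordinates of $w(\epsilon)$ lie in $\Z_+=\{1,2,\dots\}$. A module $D$ is
\emph{triangulable with parameter} $\delta=(\delta_1,\dots,\delta_n)$ if it has
a \emph{triangulation} $0=D_0\subset\dots\subset D_n=D$ with
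$D_i/D_{i-1}\cong\SR(\delta_i)$. We say that $D$ is \emph{irreducible} if it is
of slope zero and its Galois representation is irreducible.

The \emph{blocks} of $\delta$ are the maximal intervals of $\{1,\dots,n\}$ along
which every $\delta_i\delta_{i+1}^{-1}$ is dominant. A permutation $\sigma$
preserving each block defines a \emph{rearrangement} $\delta'$ of $\delta$ by
\[
\delta'_i=x^{w(\delta_i)-w(\delta_{\sigma(i)})}\,\delta_{\sigma(i)} .
\]
On a block we can write $\delta_i=\eta x^{k_i}\chi_i$ with $\chi_i$ smooth; a
rearrangement permutes the $\chi_i$ and leaves the $k_i$ in place. We call
$\delta$ \emph{sorted} if $v(\chi_i(\pi))$ is non-decreasing on each block.
Every $\delta$ has a sorted rearrangement. Put
\[
u_i=v(\delta_i(\pi)),\qquad u(I)=\sum_{i\in I}u_i,\qquad
P_r(\delta)=u_1+\dots+u_r,\qquad m_r(\delta)=\min_{\delta'}P_r(\delta'),
\]
where $\delta'$ runs over the rearrangements. A sorted rearrangement attains all
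these minima at once. We call $\delta$ \emph{admissible} if $m_n(\delta)=0$ and
$m_r(\delta)\ge0$ for $0<r<n$, and \emph{strictly admissible} if moreover these
inequalities are strict.

\begin{thm}\label{thm:main}
Let $\delta$ be any $n$-tuple of characters.
\begin{enumerate}
\item If $\delta$ is the parameter of a module of slope zero, then $\delta$ is
admissible.
\item If $\delta$ is admissible, then every sorted rearrangement of $\delta$ is
the parameter of a module of slope zero.
\end{enumerate}
\end{thm}

Thus $\delta$ is admissible if and only if one of its rearrangements is the
parameter of a module of slope zero. In particular, for sorted $\delta$ the
evident necessary conditions $P_r(\delta)\ge0$ and $P_n(\delta)=0$ are
sufficient. No extension of $L$ is needed.

The classification of \cite{FX} concerns non-split extensions. Their role in
higher rank is played by the following modules. A triangulable module of rank
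$2$ is \emph{non-critical} if it has only one triangulation, or if
$\delta_1\delta_2^{-1}$ is dominant for each of its parameters. In case (LT)
this just means non-split, by \cite[Corollary 6.4]{FX}. A triangulable module is
\emph{totally non-critical} if all the $D_{i+1}/D_{i-1}$ are non-critical, for
all its triangulations. Finally, $\delta$ is \emph{resonant} if
$\delta_i\delta_j^{-1}\in x^{\Z^\Sigma}\delta_\unr$ for some $i<j$ lying in
different blocks.

\begin{thm}\label{thm:nc}
\begin{enumerate}
\item Let $D$ be totally non-critical with parameter $\delta$. Then $D$ is of
slope zero if and only if $\delta$ is admissible, and irreducible if and only if
$\delta$ is strictly admissible. Every parameter of $D$ is a rearrangement of
$\delta$, and comes from only one triangulation.
\item If $\delta$ is not resonant, there is a totally non-critical module whose
parameters are exactly the rearrangements of $\delta$.
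\end{enumerate}
Hence a non-resonant $\delta$ is the parameter of a module of slope zero
(resp.\ of an irreducible module) if and only if it is admissible
(resp.\ strictly admissible).
\end{thm}

For $n=2$ in case (LT), admissibility says that $u_1=-u_2\ge0$, and that
$u_1\le w$ if $w=w(\delta_1)-w(\delta_2)$ lies in $\Z_+$. So part (a) gives back
the criteria of \cite[Theorem 0.5]{FX} for $\CO_F$-analytic modules. For modules
that are not $\CO_F$-analytic see Remark \ref{rem:nonan}.

From rank $3$ on, resonance causes two new phenomena. The first is an exception
to irreducibility.

\begin{thm}\label{thm:irr}
Let $\delta$ be sorted and strictly admissible.
\begin{enumerate}
\item If $u(I)\ne0$ for every non-empty proper subset $I$ of $\{1,\dots,n\}$,
then $\delta$ is the parameter of an irreducible module.
\item Suppose that $\delta_i\delta_j^{-1}\notin x^{\Z^\Sigma}$ for $i\ne j$.
Then $\delta$ is the parameter of an irreducible module if and only if we are
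not in the following case:
\begin{equation}\label{eq:exc}
d=1,\quad n=3,\quad u_2=0,\quad \delta_1\delta_3^{-1}\in x^{\Z_+}\delta_\unr,
\quad\text{and $\delta$ has more than one block.}
\end{equation}
\end{enumerate}
\end{thm}

The second is that the rearrangement in Theorem \ref{thm:main} (b) cannot be
dispensed with.

\begin{thm}\label{thm:counter}
Suppose that $d=1$, and put $e=[F:\Q_p]$. The triple
$(x^{e+3}\mu_\pi,\ \delta_\unr\mu_{\pi^{-2}},\ \mu_{\pi^{-2}})$ is strictly
admissible, but it is not the parameter of any module of slope zero.
\end{thm}

Besides rank $2$, two extreme cases of these criteria were understood. If no two
weights differ by an element of $\Z^\Sigma$, a sufficiently non-split successive
extension has only one triangulation, and the criteria follow directly from
Kedlaya's theorem \cite{Ke}. If $\delta$ has one block, the modules are de Rham
up to a twist (cf.\ \cite[\S2.3]{BC}), and the problem is essentially that of the
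existence of admissible filtrations, solved by Fontaine--Rapoport \cite{FR},
Breuil--Schneider \cite{BS} and Hu \cite{Hu}. Spaces of triangulable modules of
any rank were constructed by Chenevier \cite{Ch} and Hellmann \cite{He} for
regular parameters, and Fruttidoro \cite{Fr} studies non-regular ones. As in
Breuil--Hellmann--Schraen \cite{BHS}, we often compare a module $D$ with
$D[1/t]$.

The main difficulty in Theorem \ref{thm:main} is that for resonant $\delta$
there need not be a ``general'' module with parameter $\delta$. Cup products in
$H^2$ can force one of two consecutive extensions to split, and the right choice
depends on the slopes. We make all these choices at once by maximizing a linear
form on a set of integer-valued \emph{level functions}. Each level function
yields a module whose construction meets no obstruction. Borel's fixed point
theorem turns a destabilizing submodule into a set of indices on which the level
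can be raised, contradicting maximality. This step is a combinatorial analogue
of Langton's elementary modifications \cite{La}.

Section \ref{sec:pre} collects preliminaries. In Section \ref{sec:small} we
produce submodules of small degree, and prove Theorem \ref{thm:main} (a) and
Theorem \ref{thm:counter}. Section \ref{sec:nc} proves Theorem \ref{thm:nc}.
Level functions are the subject of Section \ref{sec:level}, and in Section
\ref{sec:def} we deform direct sums into irreducible modules. Section
\ref{sec:final} contains the proofs of Theorem \ref{thm:main} (b) and Theorem
\ref{thm:irr}, and lists the cases left undecided.

\section{Modules and their cohomology}\label{sec:pre}

We write $\varphi$ also for $\varphi_q$, and put $G^+=\varphi^\N\times\Gamma$.

\subsection{Submodules and slopes}

For the standard facts in this subsection see \cite[\S\S1, 6]{FX} in case (LT),
and \cite{Na09}, \cite[\S6.2]{KPX} in case (cyc).

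Kernels and images of morphisms, saturations of submodules, and quotients by
saturated submodules are modules. There are elements $t_\tau\in\SR$ such that the
non-zero submodules of $\SR(\epsilon)$ are the
$\prod_\tau t_\tau^{k_\tau}\SR(\epsilon)\cong\SR(x^k\epsilon)$, $k\in\N^\Sigma$.
Put $t=\prod_\tau t_\tau$. If $\det D=\SR(\epsilon)$, put
$\deg D=v(\epsilon(\pi))$. A submodule $D'\subset D$ of full rank contains some
$t^ND$, and $\deg D'>\deg D$ unless $D'=D$.

By \cite{Ke}, $D$ is of slope zero if and only if $\deg D=0$ and $\deg S\ge0$ for
all saturated submodules $S$. It is irreducible if and only if, in addition,
$\deg S>0$ whenever $0<\rk S<\rk D$. (Subrepresentations of overconvergent
representations are overconvergent.)

Submodules, quotients, tensor products and duals of triangulable modules are
triangulable. So every saturated submodule of a triangulable module belongs to
a triangulation. The \emph{class} of a character is its coset modulo
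$x^{\Z^\Sigma}$. The classes of $1$ and $\delta_\unr$ are called \emph{special}.
The \emph{classes} and the \emph{$\tau$-weights} of a triangulable module $D$
are those of the members of a parameter, counted with multiplicity. They do not
depend on the triangulation: they describe the Jordan--H\"older factors of
$D[1/t]$ and the eigenvalues of the Sen operator on $D/t_\tau D$. A character is
determined by its class and its weight. We note two consequences.
\begin{itemize}
\item[(S1)] A saturated submodule of a direct sum of triangulable modules, no two
of which share a class, is the direct sum of its intersections with the summands.
\item[(S2)] The determinants of the saturated submodules of the modules with
parameter $\delta$ lie in a finite set depending only on $\delta$.
\end{itemize}

\subsection{Cohomology}

Let $H^i(E)$ be the analytic cohomology $H^i_{\rm an}(E)$ of \cite{FX} in case
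(LT), and the usual cohomology \cite{Liu} in case (cyc). These groups vanish for
$i>2$ and have long exact sequences and cup products; for (LT) see
\cite[\S5]{Co16} and \cite[\S\S2, 5]{St}. The group $H^0$ consists of the
$G^+$-invariants. The group $H^1(\Hom(D'',D'))$ classifies the extensions of
$D''$ by $D'$; here $\Hom$ is the internal Hom. We represent its elements by
continuous $1$-cocycles on $G^+$, which in case (LT) are understood to have
$\CO_F$-linear derivative on $\mathrm{Lie}\,\Gamma$. Put $h^i=\dim_LH^i$ and
$H^i(\epsilon)=H^i(\SR(\epsilon))$.

\begin{prop}\label{prop:coh}
Let $\epsilon$ be a character.
\begin{enumerate}
\item $h^0(\epsilon)\le1$, and $h^0(\epsilon)=0$ unless $\epsilon\in x^{\Z^\Sigma}$.
\item $h^2(\epsilon)\le1$, and $h^2(\epsilon)=0$ unless
$\epsilon\in x^{\Z_+^\Sigma}\delta_\unr$.
\item $h^1(\epsilon)$ is finite and at least $d+h^0(\epsilon)+h^2(\epsilon)$. It
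equals $d$ if the class of $\epsilon$ is not special.
\item If $d=1$ and the class of $\epsilon$ is not special, the cup product
$H^1(\epsilon)\times H^1(x\delta_\unr\epsilon^{-1})\to H^2(x\delta_\unr)$ is
non-zero.
\end{enumerate}
\end{prop}

\begin{proof}
For (cyc) see \cite{Liu} and \cite[\S6.2]{KPX}. In case (LT), $h^0$ and $h^1$ are
computed in \cite[Proposition 5.6 and Theorem 0.3]{FX}. The computation of $H^2$
and the duality are in \cite[\S5]{Co16} and \cite[\S4]{MSVW}, over a sufficiently
large complete coefficient field $K$. Continuous $L$-linear forms $K\to L$,
applied to the coefficients of Laurent series, commute with $\varphi$, $\Gamma$
and $\mathrm{Lie}\,\Gamma$. Hence $K\otimes_LH^i(\SR_L(\epsilon))$ injects into
$H^i(\SR_K(\epsilon))$, and the assertions descend to $L$.
\end{proof}

By d\'evissage, a triangulable $E$ has $h^1(E)\ge d\rk E$, with equality if $E$
has no special class. Moreover $H^0(E)=0$ if the class of $1$ does not occur in
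$E$, and $h^2(E)$ is at most the multiplicity of the class of $\delta_\unr$.

We also use that $h^0(\SR(\epsilon)/t_\tau)$ is $1$ if $w_\tau(\epsilon)=0$, and
$0$ otherwise (\cite[Proposition 5.22]{FX}, \cite[\S2]{Na09}).

In case (LT), let $F_m$ be the $m$-th Lubin--Tate extension and $\nabla$ the
generator of $\mathrm{Lie}\,\Gamma$. For $m\gg0$, completing a model of $D$ at
the primitive $\pi^m$-torsion points gives a free $(L\otimes_FF_m)[[t]]$-module
$\widehat D_m$ with an action of $\Gamma$, and $\varphi$ identifies
$F_{m+1}\otimes_{F_m}\widehat D_m$ with $\widehat D_{m+1}$. As in the cyclotomic
theory, $D$ is \emph{de Rham} if $\widehat D_m[1/t]$ has a $\Gamma$-invariant
basis for $m\gg0$. By Hilbert 90 it suffices to find a basis killed by $\nabla$.
In both settings, de Rham modules are stable under subquotients, tensor products
and duals, and they include the $\SR(x^k\chi)$ with $\chi$ smooth.

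\begin{lem}\label{lem:dR}
Let $D'$, $D''$, $E$ be triangulable and de Rham.
\begin{enumerate}
\item If all weights of $\Hom(D'',D')$ are in $\Z_+$, every extension of $D''$ by
$D'$ is de Rham.
\item If all weights of $E$ are in $\Z_+$, then $h^0(t^{-N}E/E)=d\rk E$ for
$N\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (cyc) this is standard (see \cite[\S2]{Na14}), and the usual proof works
in case (LT). For (a), $\nabla$ is bijective on each graded piece of the $t$-adic
filtration of $\Hom(\widehat D''_m,\widehat D'_m)$, hence on the whole. So the
completed extension splits compatibly with $\nabla$. For (b), we have
$t^{-N}E/E=\varinjlim_{m_0}\prod_{m\ge m_0}t^{-N}\widehat E_m/\widehat E_m$, and
$\varphi$ shifts the factors. Thus $H^0(t^{-N}E/E)$ is
$(t^{-N}\widehat E_m/\widehat E_m)^\Gamma$ for $m\gg0$. Now $\widehat E_m$ has a
basis $t^{k_i}e_i$ with $e_i$ invariant and $k_i\ge1$, and for $N\gg0$ the $e_i$
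form a basis of this space.
\end{proof}

Put $H^i_t(E)=\varinjlim_NH^i(t^{-N}E)$. These groups depend only on $E[1/t]$,
and they have long exact sequences. An extension $D$ of $D''$ by $D'$ is
\emph{$t$-split} if its class dies in $H^1_t(\Hom(D'',D'))$. This means that its
pullback to some $t^ND''$ splits. Equivalently, $D$ has a submodule $S$ with
$S\cap D'=0$ and $\rk S=\rk D''$.

\begin{lem}\label{lem:Ht}
Let $E$ be triangulable, and let $\iota:H^1(E)\to H^1_t(E)$ be the natural map.
\begin{enumerate}
\item If some $\tau$-weight of $E$ is not in $\Z_+$, then $\iota\neq0$.
\item If $E$ is de Rham, has all its weights in $\Z_+$ and has no special class,
then $\iota=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $H^0(t^{-N}E)\to H^0(t^{-N}E/E)\to H^1(E)\to H^1(t^{-N}E)$ is exact.
The module $t^{-N}E/E$ is a successive extension of modules
$\SR(\epsilon)/t_\tau$. There is one for each $\tau$, each $\tau$-weight $w$ of
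$E$ and each $j\in\{1,\dots,N\}$, and it has $w_\tau(\epsilon)=w-j$. So in (a) we
have $h^0(t^{-N}E/E)<d\rk E\le h^1(E)$ for all $N$. In (b), $H^0(t^{-N}E)=0$, and
the two middle terms have dimension $d\rk E$ for $N\gg0$.
\end{proof}

\subsection{The modules $D(W,\Fil)$}

By a \emph{smooth representation} we mean a finite-dimensional $L$-linear
representation of $F^\times$ which is trivial on an open subgroup of
$\CO_F^\times$ and is a successive extension of characters. The following
construction is due to Berger.

\begin{prop}\label{prop:berger}
There are exact $L$-linear tensor functors $W\mapsto W_\tau$ $(\tau\in\Sigma)$
from smooth representations to vector spaces, with $\dim W_\tau=\dim W$, and an
exact tensor functor $(W,\Fil)\mapsto D(W,\Fil)$ to modules, where $\Fil$ is a
family of decreasing $\Z$-filtrations $\Fil_\tau$ of the $W_\tau$, with the
following properties.
\begin{enumerate}
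\item $D(W,\Fil)[1/t]$ does not depend on $\Fil$.
\item $D(\chi,\Fil)=\SR(x^k\chi)$ if $\chi$ is a smooth character and $\Fil_\tau$
jumps at $-k_\tau$.
\item The saturated submodules of $D(W,\Fil)$ are the $D(V,\Fil)$, for the
subrepresentations $V\subset W$ with their induced filtrations.
\end{enumerate}
\end{prop}

\begin{proof}
In case (cyc), $W$ gives a representation of the Weil group by class field
theory, hence a $(\varphi,G_F)$-module with $N=0$ \cite[\S4]{BS}. The $W_\tau$
are the components of its de Rham realization, and we apply the equivalence of
\cite[Th\'eor\`eme A]{Be}.

In case (LT) the construction is the same (cf.\ \cite[\S2.2]{KR}). Put
$W_\tau=(F_m\otimes_FW)^\Gamma$ for $m\gg0$. Let $G^+$ act diagonally on
$\SR\otimes_LW$, with $\varphi$ acting on $W$ by the operator $\pi_W$ given by
$\pi$. The lattices
\[
\Lambda_m=\sum_jt^{-j}(L\otimes_FF_m)[[t]]\cdot\pi_W^m\,\Fil^jW_\tau
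\]
are $\Gamma$-stable, and $\varphi(\Lambda_m)$ spans $\Lambda_{m+1}$. Let
$D(W,\Fil)$ consist of the elements of $\SR[1/t]\otimes_LW$ that lie in
$\Lambda_m$ for all $m\gg0$. It is a module with completions $\Lambda_m$, and
everything but (c) is checked on these. For (c) we may assume, by (a), that
$D(W,\Fil)=\SR\otimes_LW$. A non-zero saturated submodule has all its weights
zero, so it contains some $\SR(\chi)$ with $\chi$ smooth. The standard generator
of $\SR(\chi)$ is killed by $\nabla$, so it lies in $W$. We divide by it and
conclude by induction.
\end{proof}

Let $C$ be a finite set of integers and $(\chi_i)_{i\in C}$ a family of smooth
characters. Define a smooth representation $W_C=\bigoplus_{i\in C}Le_i$ as
follows. The group $\CO_F^\times$ acts on $e_i$ by $\chi_i$, and $\pi$ sends
$e_i$ to $\chi_i(\pi)(e_i+e_{i'})$. Here $i'$ is the largest element of $C$ with
$i'<i$ and $\chi_{i'}=\chi_i$, and $e_{i'}$ is omitted if there is none.

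\begin{lem}\label{lem:WC}
Every subrepresentation of $W_C$ is spanned by a subset of the $e_i$. For each
$\tau$ there is an isomorphism $W_{C,\tau}\cong W_C$ carrying $V_\tau$ onto $V$
for all subrepresentations $V$.
\end{lem}

\begin{proof}
The image $A$ of $L[F^\times]$ in $\End_LW_C$ is a product of rings $L[T]/T^m$,
and $W_C$ is free of rank $1$ over $A$. So the subrepresentations are the $aW_C$
with $a\in A$, which gives the first claim. By exactness $(aW_C)_\tau=aW_{C,\tau}$.
Comparing dimensions for all $a$, we see that $W_{C,\tau}$ is also free of rank
$1$ over $A$. Any $A$-linear isomorphism will do.
\end{proof}

We fix such isomorphisms and use them as identifications.

\section{Submodules of small degree}\label{sec:small}

\begin{prop}\label{prop:small}
A module $D$ with parameter $\delta$ has, for each $r$, a saturated submodule of
rank $r$ and degree at most $m_r(\delta)$.
\end{prop}

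\begin{proof}
Let $\{a+1,\dots,b\}$ be the block containing $r$. Rearrangements do not change
$P_a$, so we may replace $D$ by $D_b/D_a$ and assume that there is one block.
After a twist, $\delta_i=x^{k_i}\chi_i$ with $\chi_i$ smooth and
$k_{1,\tau}>\dots>k_{n,\tau}$ for all $\tau$. By Lemma \ref{lem:dR} (a) and
induction, $D$ is de Rham. Put $\lambda_i=v(\chi_i(\pi))$. Let $I$ be the set of
indices of the $r$ smallest $\lambda_i$, ties being resolved in favour of the
smaller index. Then
\[
m_r(\delta)=\sum_{i\in I}\lambda_i+\langle k_1\rangle+\dots+\langle k_r\rangle .
\]

We construct saturated submodules $S_j\subset D_j$ whose classes are those of the
$\chi_i$ with $i\in I$, $i\le j$. Start with $S_0=0$, and take $S_j=S_{j-1}$ if
$j\notin I$. If $j\in I$, then $D_j/S_{j-1}$ is an extension of $\SR(\delta_j)$
by $Q=D_{j-1}/S_{j-1}$. The module $Q(\delta_j^{-1})$ is de Rham with weights in
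$\Z_+$. Its classes are those of the $\chi_i\chi_j^{-1}$ with $i<j$, $i\notin I$.
For these $\lambda_i>\lambda_j$, so none of them is special. By Lemma
\ref{lem:Ht} (b) the extension is $t$-split, and this gives $S_j$.

The $\tau$-weights of $S_n$ are $r$ of the numbers $k_{i,\tau}$, so their sum is
at most $k_{1,\tau}+\dots+k_{r,\tau}$. Hence $\deg S_n\le m_r(\delta)$.
\end{proof}

Theorem \ref{thm:main} (a) follows at once.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We have $v(q)=e$, and the blocks are $\{1,2\}$ and $\{3\}$. The valuations
$(u_1,u_2,u_3)$ are $(e+4,-e-2,-2)$ for $\delta$, and $(1,1,-2)$ for its other
rearrangement. So $\delta$ is strictly admissible.

Let $D$ have parameter $\delta$. Since $d=1$ we are in case (LT), which includes
the cyclotomic theory for $\Q_p$. By \cite[Sublemma 5.14]{FX}, the line
$H^1(\delta_\unr)$ is spanned by the class of an extension with a basis
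$e_1,e_2$ such that $\nabla e_1=0$ and $\nabla e_2\in t\SR e_1$. On its
completions the connection $t^{-1}\nabla$ has no pole, so it is de Rham. Hence
$D/D_1$ is de Rham. The module $\Hom(D/D_1,D_1)$ is then de Rham with both
weights $e+3$, and its classes are those of $\mu_{q\pi^3}$ and $\mu_{\pi^3}$. By
Lemma \ref{lem:Ht} (b), $D$ is a $t$-split extension of $D/D_1$ by $D_1$. So $D$
has a saturated submodule of rank $2$ with the classes of $\delta_2$ and
$\delta_3$. Its weights are two of the numbers $e+3,0,0$, so its degree is at
most $(-e-2)+(-2)+(e+3)=-1$.
\end{proof}

\section{Totally non-critical modules}\label{sec:nc}

Two triangulations are \emph{adjacent} if they differ in at most one term.

\begin{lem}\label{lem:chain}
Any two triangulations of a module are joined by a chain of adjacent ones.
\end{lem}

\begin{proof}
Let $(D_i)$ and $(D'_i)$ be given, and let $j$ be minimal with $D'_1\subset D_j$.
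For $i=j-1,\dots,1$ in turn, replace $D_i$ by the saturation of $D_{i-1}+D'_1$.
This joins $(D_i)$ to a triangulation beginning with $D'_1$. Now apply induction
to $D/D'_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nc}]
(a) Suppose that two triangulations, with parameters $\delta$ and $\delta'$,
differ exactly in the $i$-th term. Then $\SR(\delta'_i)$ embeds in
$\SR(\delta_{i+1})$, so the classes in positions $i$ and $i+1$ are exchanged. As
$D_{i+1}/D_{i-1}$ is non-critical, both $\delta_i\delta_{i+1}^{-1}$ and
$\delta'_i\delta_{i+1}'^{-1}$ are dominant. The multisets of $\tau$-weights
agree, so $w(\delta'_i)=w(\delta_i)$ and $w(\delta'_{i+1})=w(\delta_{i+1})$. Thus
$\delta'$ is a rearrangement of $\delta$. By Lemma \ref{lem:chain}, so is every
parameter of $D$.

It follows that saturated submodules of rank $r$ have degree at least
$m_r(\delta)$. By Proposition \ref{prop:small} the least degree is exactly
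$m_r(\delta)$, which gives the two criteria.

Suppose that two distinct triangulations have the same parameter. Dividing by
their common initial part, we may assume that $D_1\ne D'_1$, both being
isomorphic to $\SR(\delta_1)$. The saturation $E$ of $D_1+D'_1$ is non-critical
and has two triangulations. So every saturated submodule of rank $1$ of $E$ has
weight $w(\delta_1)$, and the weights of $E/D_1$ are smaller. Now
$h^0(E(\delta_1^{-1}))\ge2$, while $h^0(E(\delta_1^{-1})/t_\tau)\le1$. Hence some
non-zero morphism $\SR(\delta_1)\to E$ has its image in $t_\tau E$. The
saturation of this image does not have weight $w(\delta_1)$, a contradiction.

(b) Let $C_1,\dots,C_s$ be the blocks in their natural order. On a block $C=C_b$
write $\delta_i=\eta x^{k_i}\chi_i$. Choose filtrations $\Fil_\tau$ of $W_C$ with
jumps $-k_{i,\tau}$, in general position with respect to the finitely many
subrepresentations. Put $M_b=D(W_C,\Fil)(\eta)$. A subrepresentation of dimension
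$r$ has the $r$ smallest jumps, and every ordering of the $\chi_i$ comes from a
flag of subrepresentations. So the parameters of $M_b$ are exactly the
rearrangements of $(\delta_i)_{i\in C}$.

Put $D^1=M_1$. We construct $D^b$ as an extension of $M_b$ by $D^{b-1}$. Let $S$
be a saturated submodule of rank $1$ of $M_b$, and $Q$ a quotient of rank $1$ of
$M_{b-1}$. As $\delta$ is not resonant, the kernel of the surjection
$\Hom(M_b,D^{b-1})\to\Hom(S,Q)$ has no $H^2$, so this map is surjective on $H^1$.
The weight of $\Hom(S,Q)$ is that of $\delta_i\delta_{i+1}^{-1}$ with
$i=\max C_{b-1}$, and this character is not dominant. By Lemma \ref{lem:Ht} (a),
the map
\[
H^1(\Hom(M_b,D^{b-1}))\longrightarrow H^1_t(\Hom(S,Q))
\]
is non-zero. There are finitely many pairs $(S,Q)$, and we define $D^b$ by a
class outside the kernels of all these maps.

Consider the triangulations of $D=D^s$ that contain all the $D^b$. In such a
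triangulation, the subquotient of rank $2$ at the junction of two blocks is not
$t$-split, so it has only one triangulation. Hence this set of triangulations is
closed under adjacency, and by Lemma \ref{lem:chain} it contains them all. So $D$
is totally non-critical and has the stated parameters.

The last assertion of the theorem follows from (a), (b) and Proposition
\ref{prop:small}.
\end{proof}

\section{Modules attached to level functions}\label{sec:level}

In this section $\delta$ is arbitrary. Write $i\sim j$ if
$w(\delta_i)-w(\delta_j)\in\Z^\Sigma$. Write $\delta_i=\eta_ix^{k_i}\chi_i$,
where $\chi_i$ is smooth and $\eta_i=\eta_j$ whenever $i\sim j$. Put
$\lambda_i=u_i-\langle k_i\rangle$, and define a strict partial order by
\[
i\prec j\iff i<j,\quad i\sim j\quad\text{and}\quad\lambda_i\le\lambda_j .
\]
Whether $i\prec j$ holds, for $i<j$, depends only on $\delta_i\delta_j^{-1}$. It
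holds if the class of $\delta_i\delta_j^{-1}$ is special, since then
$\lambda_i-\lambda_j$ is $0$ or $-v(q)$.

\begin{defn}
A \emph{level function} is a map $\ell:\{1,\dots,n\}\to\Z$ such that
$\ell(i)\ge\ell(j)$ whenever $i\prec j$. Given $\ell$, we draw an arrow $j\to i$,
for $i<j$, in two cases:
\begin{itemize}
\item[(i)] $i\prec j$ and $\ell(j)=\ell(i)$;
\item[(ii)] $\delta_i\delta_j^{-1}$ is not dominant and $\ell(j)=\ell(i)+1$.
\end{itemize}
A subset $I$ is \emph{closed} if $j\in I$ and $j\to i$ imply $i\in I$.
\end{defn}

The purpose of the condition on $\ell$ is the following property:
\begin{equation}\label{eq:nospecial}
\text{if $i<j$ and $\ell(i)<\ell(j)$, the class of $\delta_i\delta_j^{-1}$ is not
special.}
\end{equation}

\begin{prop}\label{prop:level}
For every level function there is a module $D$ with parameter $\delta$ such that,
for each saturated submodule $S$ of $D$, some closed set $I$ satisfies
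$\#I=\rk S$ and $u(I)\le\deg S$.
\end{prop}

The proof occupies the rest of this section.

\subsection{Choice of the filtrations}

A \emph{cell} is an equivalence class for the relation ``$i\sim j$ and
$\ell(i)=\ell(j)$''. Let $W=\bigoplus_CW_C=\bigoplus_{i=1}^nLe_i$, the first sum
being over the cells. For any set $I$ of indices let $L^I$ be the span of the
$e_i$ with $i\in I$. Let $E_{ij}$ be the matrix unit sending $e_j$ to $e_i$. Put
\[
\Fil_\tau^mW=\sum_{-k_{i,\tau}\ge m}Le_i,\qquad
h(V)=-\sum_\tau\sum_mm\dim\mathrm{gr}^m_{\Fil_\tau}V
\]
for a subspace $V\subset W$. Then $h(L^I)=\sum_{i\in I}\langle k_i\rangle$. Call
$V$ \emph{stable} if $E_{ij}V\subset V$ for all arrows $j\to i$ of type (ii).

Let $G$ be the group of invertible matrices whose entry $(i,j)$ vanishes unless
$i=j$ or $j\to i$ is an arrow of type (i). It is a connected solvable group
containing the diagonal torus. It preserves each $W_C$, and the flag
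$\CF_rW=Le_1+\dots+Le_r$.

\begin{lem}\label{lem:borel}
There is $g\in G(L)$ with the following property. If $J$ is a set of indices such
that $g^{-1}L^J$ is stable, then some closed set $I$ satisfies $\#I=\#J$ and
\[
u(I)\le\sum_{j\in J}\lambda_j+h(g^{-1}L^J).
\]
\end{lem}

\begin{proof}
The functions $V\mapsto\dim(V\cap\Fil^m_\tau W)$ are upper semicontinuous. So the
set $Z_{r,c}$ of stable subspaces of dimension $r$ with $h\le c$ is closed in the
Grassmannian. There are only finitely many distinct sets $Z_{r,c}$, and finitely
many $J$. Since $G$ is open in an affine space, we can choose $g\in G(L)$ such
that $g^{-1}L^J\in Z_{r,c}$ only when the whole orbit $G\cdot L^J$ lies in
$Z_{r,c}$.

Suppose that $g^{-1}L^J$ is stable, and take $r=\#J$ and $c=h(g^{-1}L^J)$. The
closure of $G\cdot L^J$ lies in $Z_{r,c}$, and by Borel's theorem it contains a
fixed point of $G$. Being fixed by the torus, this point is some $L^I$. The set
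$I$ is closed under arrows of type (i) because $L^I$ is fixed by $G$, and under
arrows of type (ii) because $L^I$ is stable. Moreover
$\sum_{i\in I}\langle k_i\rangle\le c$.

For each real $y$, the group $G$ preserves the span of the $e_i$ with
$\lambda_i\le y$. The dimension of the intersection with this span is constant on
the orbit, and can only increase on its closure. Hence
$\#\{i\in I:\lambda_i\le y\}\ge\#\{j\in J:\lambda_j\le y\}$ for all $y$, and so
$\sum_I\lambda_i\le\sum_J\lambda_j$. Adding the two inequalities proves the lemma.
\end{proof}

Fix such a $g$. For a cell $C$, let $\eta_C$ be the common value of the $\eta_i$
on $C$. Put
\[
M_C=D(W_C,g\,\Fil)(\eta_C),\qquad M_a=\bigoplus_{\ell(C)=a}M_C\quad(a\in\Z).
\]
The flag $\CF$ induces a filtration $\CF_rM_a$ by saturated submodules. Since $g$
preserves $\CF$, the $r$-th graded piece is $\SR(\delta_r)$ if $\ell(r)=a$, and
zero otherwise. By (S1), Proposition \ref{prop:berger} and Lemma \ref{lem:WC},
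each $M_a$ has finitely many saturated submodules. A family of saturated
submodules $S_a\subset M_a$ corresponds to a family of subrepresentations
$V_C\subset W_C$. We have $\bigoplus_CV_C=L^J$ for some $J$, and
\begin{equation}\label{eq:deg}
\sum_a\deg S_a=\sum_{j\in J}\lambda_j+h(g^{-1}L^J).
\end{equation}

\subsection{Choice of the extensions}

Let $\Hom_\CF$ denote the maps that respect the filtrations $\CF$. For $b<a$, the
module $\Hom_\CF(M_a,M_b)$ is a successive extension of the
$\SR(\delta_i\delta_j^{-1})$ with $i<j$, $\ell(i)=b$ and $\ell(j)=a$. By
\eqref{eq:nospecial} it has no special class. A family $(S_a)$ as above gives maps
\[
\theta_a:H^1(\Hom_\CF(M_{a+1},M_a))\longrightarrow H^1_t(\Hom(S_{a+1},M_a/S_a)).
\]

\begin{lem}\label{lem:theta}
If all the $\theta_a$ are zero, then $g^{-1}L^J$ is stable.
\end{lem}

\begin{proof}
Let $j\to i$ be an arrow of type (ii) such that $f=gE_{ij}g^{-1}$ does not
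preserve $L^J$. Let $C$ and $C'$ be the cells of $i$ and $j$, and put
$a=\ell(i)$. We show that $\theta_a\ne0$.

Put $U=\Hom_\CF(W_{C'},W_C)$ and $U''=\Hom(V_{C'},W_C/V_C)$, with the filtrations
coming from $g\,\Fil$. Let $U'$ be the image of $U$ in $U''$, with the quotient
filtrations from $U$. Applying the functor $D$ and twisting by
$\eta_C\eta_{C'}^{-1}$, we get modules $E\twoheadrightarrow E'\hookrightarrow E''$.
The composite
\[
H^1(E)\longrightarrow H^1(E')\longrightarrow H^1_t(E')\longrightarrow H^1_t(E'')
\]
is a direct summand of $\theta_a$.

The first map is surjective, because the kernel of $E\to E'$ has no special
class.

The third map is injective. Indeed, let $U_1\subset U''$ be the sum of the
generalized eigenspaces for the characters that occur in $U$, and let
$E_1\subset E''$ be the corresponding submodule. It contains $E'$, and
$E_1[1/t]$ is a direct summand of $E''[1/t]$. The classes of $E_1$ occur in $E$,
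so the quotient of $E_1$ by the saturation of $E'$ has $H^0_t=0$.

For the second map, note that $f$ lies in $U_\tau$ for each $\tau$, since $i<j$
and $g$ preserves $\CF$. More precisely it lies in
$\Fil^{k_{j,\tau}-k_{i,\tau}}U_\tau$. Its image in $U'_\tau$ is non-zero, because
$f(V_{C'})\not\subset V_C$. In particular $E'\ne0$. If $i\not\sim j$, then for
some $\tau$ the $\tau$-weights of $E'$ are not integers. If $i\sim j$, then
$k_{j,\tau}\ge k_{i,\tau}$ for some $\tau$, as $\delta_i\delta_j^{-1}$ is not
dominant. Then $\Fil^0U'_\tau\ne0$, and $E'$ has a $\tau$-weight $\le0$. In both
cases the second map is non-zero by Lemma \ref{lem:Ht} (a).
\end{proof}

There are finitely many families $(S_a)$. So for each $a$ we can choose
$c_a\in H^1(\Hom_\CF(M_{a+1},M_a))$ outside the kernel of every non-zero map
$\theta_a$.

We now construct modules $D^a$, equal to $\bigoplus_{b\le a}M_b$ as
$\SR$-modules, in which the $\CF_rD^a=\bigoplus_{b\le a}\CF_rM_b$ are submodules.
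For $a\ll0$ we have $D^a=0$. Given $D^a$, consider the exact sequence
\[
0\to\Hom_\CF(M_{a+1},D^{a-1})\to\Hom_\CF(M_{a+1},D^a)\to\Hom_\CF(M_{a+1},M_a)\to0 .
\]
The first term has no special class, so its $H^2$ vanishes. Hence $c_a$ lifts to
a cocycle with values in the middle term. This cocycle defines the extension
$D^{a+1}$ of $M_{a+1}$ by $D^a$, and the $\CF_rD^{a+1}$ are stable under $G^+$.
Let $D=D^a$ for $a\gg0$. Then $\CF$ is a triangulation of $D$ with parameter
$\delta$.

\begin{proof}[Proof of Proposition \ref{prop:level}]
Let $S\subset D$ be saturated, and let $S_a$ be the saturation of the image of
$S\cap D^a$ in $M_a$. Then $\rk S=\sum\rk S_a$ and $\deg S\ge\sum\deg S_a$. Let
$X$ be the extension of $S_{a+1}$ by $M_a/S_a$ deduced from $D^{a+1}/D^{a-1}$.
The image of $S\cap D^{a+1}$ in $X$ has the rank of $S_{a+1}$, and meets
$M_a/S_a$ trivially. So $X$ is $t$-split, that is, $\theta_a(c_a)=0$. By the
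choice of the $c_a$, all the $\theta_a$ are zero. We conclude by Lemma
\ref{lem:theta}, Lemma \ref{lem:borel} and \eqref{eq:deg}.
\end{proof}

\section{Deformations of direct sums}\label{sec:def}

In this section the classes of $\delta_1,\dots,\delta_n$ are pairwise distinct.
The next lemma is an analogue of a familiar fact about quivers, that strongly
connected ones have simple representations.

\begin{lem}\label{lem:deform}
Let $X$ be a free $\SR$-module with a flag. Let $\rho_s$, $s\in L$, be module
structures on $X$, for each of which the flag is a triangulation with parameter
$\delta$. Assume that
\[
\rho_s(\gamma)=(1+sa_\gamma+s^2b_\gamma)\rho_0(\gamma)\qquad(\gamma\in G^+),
\]
where $a_\gamma,b_\gamma\in\End_\SR X$ are strictly upper triangular. Assume that
$(X,\rho_0)$ is a direct sum of irreducible modules $M_j$, and that for every
proper non-zero partial sum $S$ of the $M_j$ the cocycle $a$ has non-zero class in
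$H^1(\Hom(S,X/S))$. Then $(X,\rho_s)$ is irreducible for all but finitely many
$s$.
\end{lem}

\begin{proof}
Suppose not. By (S2) there are $r$ with $0<r<n$ and $\epsilon$ with
$v(\epsilon(\pi))\le0$ such that, for infinitely many $s$, $(X,\rho_s)$ has a
saturated submodule of rank $r$ and determinant $\SR(\epsilon)$. This submodule
gives a non-zero $\rho_s$-invariant vector of $Y=(\bigwedge^rX)(\epsilon^{-1})$
that satisfies the Pl\"ucker equations.

All $\rho_s$-invariant vectors of $Y$, for all $s$, lie in one finite-dimensional
$L$-subspace $U$. To see this, let $\gamma$ run over $\varphi$ and finitely many
topological generators of $\Gamma$. In a suitable basis of $Y$ these act by
triangular matrices that are polynomial in $s$, with diagonal independent of $s$.
If the later coordinates of an invariant vector lie in fixed finite-dimensional
spaces, then for the next coordinate $y$ the tuple $((\gamma-1)y)_\gamma$,
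computed in the corresponding module of rank $1$, lies in a fixed
finite-dimensional space. So does $y$, by Proposition \ref{prop:coh} (a).

Invariance and the Pl\"ucker equations define a closed subscheme of
$\mathbb A^1\times\mathbb P(U)$. Its image in $\mathbb A^1$ is infinite, so it
contains an irreducible curve that is proper and surjective over $\mathbb A^1$.
Normalize this curve and take a point above $0$. We obtain a finite Galois
extension $L'/L$, a series $s(z)=cz^m+\cdots\in L'[[z]]$ with $c\ne0$ and $m\ge1$,
and a $\rho_{s(z)}$-invariant vector $y(z)\in U\otimes_LL'[[z]]$ with $y(0)\ne0$
that satisfies the Pl\"ucker equations.

Extend scalars to $L'$. A saturated submodule of $(X,\rho_0)$ is determined by
its classes, since these are distinct. So it is stable under
$\mathrm{Gal}(L'/L)$ and descends to $L$; thus the $M_j$ remain irreducible. The
vector $y(0)$ embeds $\SR(\epsilon)$ in $\bigwedge^r(X,\rho_0)$, which is of
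slope zero. Hence $v(\epsilon(\pi))=0$ and the image is saturated. So $y(0)$ is
the Pl\"ucker vector of a saturated submodule $S$ of rank $r$ and degree $0$. By
(S1), $S$ is a partial sum of the $M_j$. Let $S'$ be the complementary sum.

Modulo $z^{m+1}$, the vector $y(z)$ defines a $\rho_{s(z)}$-stable direct summand
lifting $S$. This summand is the graph of a map $f=zf_1+\dots+z^mf_m$ from $S$ to
$S'$. Since $\rho_{s(z)}(\gamma)\equiv(1+cz^ma_\gamma)\rho_0(\gamma)$, stability
reads $\gamma(f)+cz^m\bar a_\gamma=f$, where $\bar a_\gamma$ is the component of
$a_\gamma$ in $\Hom(S,S')$. The coefficient of $z^m$ shows that $\bar a$ is a
coboundary over $L'$, hence over $L$. This is a contradiction.
\end{proof}

Call a non-empty set $I$ of indices \emph{good} if $(\delta_i)_{i\in I}$ is the
parameter of an irreducible module. An integer $r$ \emph{cuts} $I$ if
$\min I\le r<\max I$.

\begin{lem}\label{lem:merge}
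Let $I$ be good.
\begin{enumerate}
\item If $J$ is good and disjoint from $I$, and some $r$ cuts both, then
$I\cup J$ is good.
\item Let $m\notin I$ satisfy $u_m=0$ and $\min I<m<\max I$. Then $I\cup\{m\}$ is
good, except possibly when $d=1$ and $I=\{i<j\}$ with
$H^2(\delta_i\delta_j^{-1})\ne0$.
\item If $I=\{i<j\}$ and $m\neq m'$ are as in (b), then one of $I\cup\{m\}$,
$I\cup\{m'\}$ and $I\cup\{m,m'\}$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be irreducible with parameter $(\delta_i)_{i\in I}$, and let $\CF_rM$ be
the step of its triangulation given by the indices $\le r$. Direct sums carry the
direct sum filtration. If $M'$ has no class in common with $M$, then no
subquotient of $\Hom(M,M')$ has invariants. So $H^1(E)$ injects into
$H^1(\Hom(M,M'))$ for every saturated submodule $E$, and likewise with $M$ and
$M'$ exchanged. This will verify the last hypothesis of Lemma \ref{lem:deform} in
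each case.

(a) Let $M'$ be an irreducible module for $J$. Choose cocycles $\xi$ and $\zeta$
with non-zero classes and with values in $\Hom(M'/\CF_rM',\CF_rM)$ and
$\Hom(M/\CF_rM,\CF_rM')$ respectively. On $X=M\oplus M'$, the cocycle
$a=\xi+\zeta$ takes values in $\Hom(X/\CF_rX,\CF_rX)$, in which all products
vanish. So $(1+sa)\rho_0$ is a module structure, and Lemma \ref{lem:deform}
applies.

For (b) and (c) we use the following construction. Let $N$ be $\SR(\delta_m)$ or
$\SR(\delta_m)\oplus\SR(\delta_{m'})$. Let $A\subset A'$ be steps of the
triangulation of $M$, such that the indices of $A$ precede those of $N$ and the
indices of $M/A'$ follow them. Take classes $\xi\in H^1(\Hom(N,A))$ and
$\zeta\in H^1(\Hom(M/A',N))$, with non-zero components for each summand of $N$,
such that
\begin{equation}\label{eq:cup}
\xi\cup\zeta=0\quad\text{in }H^2(\Hom(M/A',A)).
\end{equation}
Represent $\xi$ by a cocycle, and let $\widetilde N$ be the extension of $N$ by
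$A$ that it defines. By \eqref{eq:cup}, $\zeta$ lifts to
$H^1(\Hom(M/A',\widetilde N))$. A cocycle representing a lift has components
$(b,\zeta)$, with
$b_{\gamma\gamma'}=b_\gamma+\gamma(b_{\gamma'})+\xi_\gamma\circ\gamma(\zeta_{\gamma'})$.
View $\xi$, $\zeta$, $b$ as taking values in $\End_\SR(M\oplus N)$. All their
products vanish except those of type $\xi\circ\zeta$. Hence
$(1+s(\xi+\zeta)+s^2b)\rho_0$ is a module structure on $M\oplus N$, and Lemma
\ref{lem:deform} applies. It remains to arrange \eqref{eq:cup}.

(b) Let $A$ be the step of rank $1$, put $A'=\CF_mM$, and take any $\xi\ne0$. As
the classes are distinct, the group in \eqref{eq:cup} has dimension at most $1$.
So a suitable $\zeta\ne0$ exists if this group is zero, or if $d\rk(M/A')\ge2$.
Passing to dual modules, we also succeed if $d\rk A'\ge2$. Only the stated
exception remains.

(c) Let $A=A'$ be the step of rank $1$. Choose non-zero classes $\xi_m,\zeta_m$
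and $\xi_{m'},\zeta_{m'}$. If one of $\xi_m\cup\zeta_m$ and
$\xi_{m'}\cup\zeta_{m'}$ is zero, we use that index alone. Otherwise, since
$h^2(\delta_i\delta_j^{-1})\le1$, we can rescale $\zeta_{m'}$ so that their sum
is zero, and we use both.
\end{proof}

\section{Triangulable modules of slope zero}\label{sec:final}

\begin{lem}\label{lem:LP}
Let $\delta$ be sorted. Put $\mu=P_n(\delta)/n$, and suppose that
$P_r(\delta)\ge r\mu$ for all $r$. Then there is a level function for which every
closed set $I$ satisfies $u(I)\ge\mu\,\#I$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the set of level functions such that $\ell(j)\le\ell(i)+1$
whenever $i<j$ and $\delta_i\delta_j^{-1}$ is not dominant. It contains the zero
function. For $\ell\in\mathcal L$ put
\[
\Phi(\ell)=-\sum_{i=1}^n(u_i-\mu)\ell(i)
=\sum_{r=1}^{n-1}\bigl(P_r(\delta)-r\mu\bigr)\bigl(\ell(r+1)-\ell(r)\bigr).
\]
Since $\delta$ is sorted, either $\delta_r\delta_{r+1}^{-1}$ is not dominant or
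$r\prec r+1$. In both cases $\ell(r+1)-\ell(r)\le1$. So $\Phi$ is bounded above on
$\mathcal L$. Its values are rational numbers with bounded denominators, so it
attains its maximum at some $\ell$.

The arrows for $\ell$ are exactly the defining inequalities of $\mathcal L$ in
which equality holds. So if $I$ is closed, $\ell+\mathbf 1_I$ is again in
$\mathcal L$. Then $0\le\Phi(\ell)-\Phi(\ell+\mathbf 1_I)=u(I)-\mu\,\#I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) was proved in Section \ref{sec:small}. For (b) we may assume that
$\delta$ is sorted. Apply Proposition \ref{prop:level} to the level function given
by Lemma \ref{lem:LP}, where now $\mu=0$. The resulting module has degree $0$, and
all its saturated submodules have degree $\ge0$.
\end{proof}

The \emph{slope polygon} of $D$ is the lower convex hull of the points
$(\rk S,\deg S)$ for the submodules $S$ of $D$.

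\begin{cor}
The slope polygon of a module with parameter $\delta$ lies on or below the lower
convex hull of the points $(r,m_r(\delta))$, $0\le r\le n$. If $\delta$ is sorted
or not resonant, equality holds for some such module.
\end{cor}

\begin{proof}
The bound is Proposition \ref{prop:small}, and the non-resonant case is contained
in the proof of Theorem \ref{thm:nc}. If $\delta$ is sorted, cut it at the
vertices of the hull. Each piece satisfies the hypotheses of Lemma \ref{lem:LP},
so Proposition \ref{prop:level} gives a module for it whose slope polygon is a
segment. Take the direct sum of these modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Let $\ell$ be given by Lemma \ref{lem:LP}. Choose a maximal chain
$\emptyset=J_0\subsetneq\dots\subsetneq J_s=\{1,\dots,n\}$ of closed sets with
$u(J_b)=0$, and put $I_b=J_b\setminus J_{b-1}$. The restriction of $\ell$ to $I_b$
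is a level function for $(\delta_i)_{i\in I_b}$. If $I\subset I_b$ is closed for
this restriction, then $J_{b-1}\cup I$ is closed. By maximality of the chain,
$u(I)>0$ unless $I$ is $\emptyset$ or $I_b$. So Proposition \ref{prop:level}
gives an irreducible module with parameter $(\delta_i)_{i\in I_b}$. Under the
hypothesis of (a) we have $s=1$, which proves (a).

Under the hypothesis of (b), we have found a partition of $\{1,\dots,n\}$ into
good sets. Take such a partition with the fewest parts, and suppose that it has
more than one. Each $r\in\{1,\dots,n-1\}$ cuts some part, because
$P_r(\delta)\ne0$. By Lemma \ref{lem:merge} (a) it cuts only one. This part does
not depend on $r$. Indeed, if $r$ cuts $I$ and $r+1$ cuts $J\ne I$, then
$r+1=\max I$; so $\min J\le r$, and $r$ cuts $J$ as well.

Thus one part $I$ contains $1$ and $n$, and the others are singletons $\{m\}$ with
$u_m=0$. By Lemma \ref{lem:merge} (b) we have $d=1$, $I=\{1,n\}$ and
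$H^2(\delta_1\delta_n^{-1})\ne0$. By Lemma \ref{lem:merge} (c) we have $n=3$.
Finally $\delta$ has more than one block, since otherwise Theorem \ref{thm:nc}
shows that $\{1,2,3\}$ is good. So we are in case \eqref{eq:exc}.

Conversely, assume \eqref{eq:exc}, with $\delta_1\delta_3^{-1}=x^k\delta_\unr$.
Suppose that $D$ is irreducible with parameter $\delta$. Put
$\alpha=\delta_1\delta_2^{-1}$ and $\beta=\delta_2\delta_3^{-1}$. Since the
classes of the $\delta_i$ are distinct, those of $\alpha$ and $\beta$ are not
special. Let $\xi\in H^1(\alpha)$ and $\zeta\in H^1(\beta)$ be the classes of
$D_2$ and $D/D_1$. As $u_2=u_1+u_3=0$ and $D$ is irreducible, both are non-zero.
As $\zeta$ lifts to $H^1(D_2(\delta_3^{-1}))$, we have $\xi\cup\zeta=0$.

One of $\alpha$ and $\beta$ is not dominant; say it is $\alpha$, the other case
being symmetric. By Lemma \ref{lem:Ht} (a), $\xi$ has non-zero image $\xi'$ in the
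line $H^1(t^{1-k}\SR(\alpha))=H^1(x\delta_\unr\beta^{-1})$. By Proposition
\ref{prop:coh} (d) we have $\xi'\cup\zeta\ne0$. But $\xi'\cup\zeta$ is the image
of $\xi\cup\zeta$, a contradiction.
\end{proof}

\begin{rem}
Case \eqref{eq:exc} does occur. With $d=1$ and $e=[F:\Q_p]$, take
$\delta=(x^{e+2}\delta_\unr\mu_{1/\pi},\,1,\,\mu_{1/\pi})$.
\end{rem}

\begin{rem}\label{rem:nonan}
In case (LT), Theorem \ref{thm:main} also covers $(\varphi_q,\Gamma)$-modules that
are not $\CO_F$-analytic, with arbitrary continuous $\delta_i$. By
\cite[Theorem 0.4]{FX}, such a triangulable module is a direct sum indexed by the
cosets of the $\delta_i$ modulo locally $F$-analytic characters. After a twist by
a unitary character, each summand has a locally $F$-analytic parameter. Its
subquotient attached to a block is $\CO_F$-analytic, by \cite[Theorem 0.2]{FX} and
induction, because a triangulable module with weights in $\Z_+$ has no
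invariants. The proof of Proposition \ref{prop:small} uses only these
subquotients. So Theorem \ref{thm:main} holds for each summand separately.
\end{rem}

\begin{rem}
Two cases are not decided here. First, if $\delta$ is admissible, resonant and not
sorted, we realize its sorted rearrangements, but we give no criterion for
$\delta$ itself. By Theorem \ref{thm:counter}, any such criterion must involve
further conditions. Second, for sorted and strictly admissible $\delta$,
irreducibility remains open when three things hold together: $\delta$ is resonant,
two of the $\delta_i$ have the same class, and $u(I)=0$ for some non-empty proper
subset $I$.
\end{rem}

\end{document}
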